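# Sliding tokens: a short, self-contained proof of the factor-2 lower bound for k-Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Kirkpatrick, Vassilevska Williams and Wein proved that, under SETH, distinguishing $k$-Center radius $\le(2t+1)\ell$ from radius $\ge(4t+1)\ell$ in sparse unweighted graphs requires time $n^{k/f(t)-1-o(1)}$, where $f(t)\le t^2$. Their proof combines the inapproximability of parameterized Set Cover with a recursive gadget construction. We give a short direct proof that uses no recursion and no outside theorem, and that yields $f(t)=t$. A small variation yields $f(t)=O(\log t)$.

## 1. Introduction

Graphs are undirected and unweighted, and $[k]=\{1,\dots,k\}$. The $k$-Center radius of a graph $G$ is
$$R_k(G)=\min_{|C|\le k}\ \max_{v\in V(G)}\operatorname{dist}(v,C).$$
For fixed positive integers $k,t,\ell$, we study the following problem.

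> **Gap$(k,t,\ell)$.** Given a connected graph $G$ with $n$ vertices and at most $2n$ edges, distinguish $R_k(G)\le(2t+1)\ell$ (YES) from $R_k(G)\ge(4t+1)\ell$ (NO).

An approximation algorithm with factor $2-\varepsilon$ and additive error $\beta$ solves this problem whenever $t\ge1/\varepsilon$ and $\ell>\beta$.

The Strong Exponential Time Hypothesis (SETH) says that for every $\delta>0$ there is a $w$ such that $w$-SAT on $\nu$ variables cannot be solved in time $O(2^{(1-\delta)\nu})$. A problem *requires time* $n^{x-o(1)}$ if it has no $O(n^{x-\delta})$-time algorithm for any $\delta>0$.

### The known result

We reprove the main hardness theorem of Jin, Kirkpatrick, Vassilevska Williams and Wein. Their approximation algorithms are separate results and are not treated here.

**Theorem A** ([JKVW25, Theorem 1.1]). *There is a function $f$, with $f(t)=t$ for $t\le4$ and $f(t)\le t^2$ for all $t$, such that the following holds under SETH. For all $t,\ell\ge1$ and $k\ge2f(t)$, distinguishing $R_k\le(2t+1)\ell$ from $R_k\ge(4t+1)\ell$ requires time $n^{k/f(t)-1-o(1)}$, even on graphs with $O(n)$ edges.*

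To our knowledge, this is the best previous bound and theirs is the only previous proof. That proof has two layers.

1. It imports the SETH-hardness of Gap Set Cover and shrinks the universe by a powering argument. The imported theorem is due to Karthik, Laekhanukit and Manurangsi [KLM19], who use distributed PCPs and algebraic-geometry codes. Lin [Lin19] gave an elementary proof using universal sets. Later gap constructions use codes [KN21] or hash families [GR26, LZ26].
2. It builds a recursive tree of gadgets of varying lengths. The analysis needs a classification of vertices, a notion of bad paths, two inductions for the distance bounds, and a recurrence for $f$.

### What is new

We reduce directly from $q$-Orthogonal Vectors, writing each vector as its set of zero coordinates.

> **$q$-OV.** Given a set $U$ of size $d$ and nonempty lists $A_1,\dots,A_q$, each of at most $N$ subsets of $U$, decide whether there are $s_i\in A_i$ with $s_1\cup\dots\cup s_q=U$.

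Implied constants in running times and graph sizes may depend on $k,q,t,\ell$.

**Theorem 1.** *If $k\ge tq+1$, then $q$-OV reduces to* Gap$(k,t,\ell)$ *in deterministic time $N d^{O(1)}$.*

**Corollary 2.** *Under SETH, for all $t,\ell\ge1$ and $k>t$,* Gap$(k,t,\ell)$ *requires time $n^{\lceil k/t\rceil-1-o(1)}$. In particular, Theorem A holds with $f(t)=t$ for every $t$.*

Sections 2 and 3 contain the whole proof. Each layer above is replaced by one construction and one lemma with a two-paragraph proof. Section 4, which is not needed for Theorem A, modifies the construction to improve the dependence on $t$ exponentially.

**Theorem 3.** *Let $L=\lfloor\log_2(t+2)\rfloor$. If $k\ge Lq$, then $q$-OV reduces to* Gap$(k,t,\ell)$ *in deterministic time $N^2d^{O(1)}$. Hence, under SETH,* Gap$(k,t,\ell)$ *requires time $n^{\lfloor k/L\rfloor/2-o(1)}$, and Theorem A holds with $f(t)=\min\{t,2L\}$.*

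Lin and Zheng [LZ26] mention a recently announced refutation of ETH, which would also refute SETH. We neither use nor assess that announcement. Our reductions are unconditional, so they transfer hardness from $q$-OV in any dimension $d=N^{o(1)}$, whatever the status of SETH.

### Credit for ideas

The hub–set–element gadget, the pendant paths, and the idea of paying for extra centers with a Set Cover gap come from [JKVW25].

Step 1 below simplifies Lin's reduction [Lin19], which builds on Feige's hypercube set system [Fei98]. Lin tests a set against one slice of an array, selected by a hash function. We test it against all parallel slices, which makes hashing unnecessary.

The graph in Step 2 is a subgraph of a *reduced power* in the sense of Hammack and Smith [HS16]. The reduction from SAT to $q$-OV, repeated in Section 3, is from [Wil05, PW10].

## 2. Proof of Theorem 1

### Step 1: Arrays create a covering gap

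Let $A$ be the disjoint union of $A_1,\dots,A_q$. Let $B$ be the set of all arrays $b\colon[k]^q\to U$, so that $|B|=d^{k^q}=d^{O(1)}$. For $i\in[q]$ and $j\in[k]$, *slice $(i,j)$* of $b$ is the set $\{b(x):x_i=j\}$.

Say that $a\in A_i$ **covers** $b$ if $a$ intersects each of the slices $(i,1),\dots,(i,k)$ of $b$.

**Lemma 4.**

*(a) In a YES instance, there is a set $S\subseteq A$ of size $q$ such that every $b\in B$ is covered by a member of $S$.*

*(b) In a NO instance, for any $k$ members of $A$, some $b\in B$ is covered by none of them.*

*Proof.* (a) Let $S=\{s_1,\dots,s_q\}$, where $s_i\in A_i$ and $s_1\cup\dots\cup s_q=U$. If no $s_i$ covers $b$, then each $s_i$ is disjoint from some slice $(i,x_i)$. The entry $b(x_1,\dots,x_q)$ lies in all these slices, so it lies in no $s_i$. This is a contradiction.

(b) For each $i$, choose $a_{i,1},\dots,a_{i,k}\in A_i$, with repetitions allowed, so as to include all the given members that lie in $A_i$. Since the instance is NO, for every $x\in[k]^q$ we can pick
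$$b(x)\in U\setminus(a_{1,x_1}\cup\dots\cup a_{q,x_q}).$$
Then each $a_{i,j}$ is disjoint from slice $(i,j)$ of $b$, so it does not cover $b$. ∎

If some array is covered by no member of $A$, the instance is NO by (a), and we output a fixed NO graph, such as a long path. From now on, assume that every array is covered by some member of $A$.

### Step 2: Tokens create a distance gap of $t$ versus $2t$

Let $D$ be the graph on $\{c\}\cup A\cup B$ in which a new vertex $c$ is adjacent to all of $A$, and each $a\in A$ is adjacent to the arrays it covers.

A *configuration* is a placement of $t$ identical tokens on vertices of $D$. Tokens may share a vertex. We write $c^ha^ib^j$ for the configuration with $h$ tokens on $c$, $i$ on $a$, and $j$ on $b$. A *move* slides one token along one edge.

Whenever $a$ covers $b$, define the **piece** $H_{ab}$ as follows. Its vertices are the configurations with all tokens on the path $c-a-b$. Two of them are adjacent if they differ by one move. For $t=2$, the piece is:

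```
cc --- ca --- aa
       |      |
       cb --- ab
              |
              bb
```

Let $H$ be the union of all pieces. A configuration that occurs in several pieces is a single vertex of $H$. For example, $c^{t-j}b^j$ belongs to $H_{ab}$ for every $a$ that covers $b$.

**Lemma 5.**

*(a) In a YES instance, $R_k(H)\le t$.*

*(b) In a NO instance, for any $k$ pieces, some vertex of $H$ is at distance at least $2t$ from every vertex of these pieces.*

*Proof.* (a) Take $S$ from Lemma 4(a). As centers, use all vertices of $H$ of the form $c^{t-j}s^j$ with $s\in S$ and $0\le j\le t$. There are at most $tq+1\le k$ of them. Given a vertex $c^ha^ib^j$ of $H_{ab}$, choose $s\in S$ covering $b$. Slide the tokens on $a$ to $c$, and then the tokens on $b$ to $s$:
$$c^ha^ib^j\ \xrightarrow{\ i\text{ moves in }H_{ab}\ }\ c^{t-j}b^j\ \xrightarrow{\ j\text{ moves in }H_{sb}\ }\ c^{t-j}s^j .$$
This reaches a center in $i+j\le t$ moves.

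(b) Let the pieces be $H_{a_1b_1},\dots,H_{a_kb_k}$. By Lemma 4(b), some $z\in B$ is covered by no $a_r$. Also $z\ne b_r$, because $a_r$ covers $b_r$. The neighbors of $z$ in $D$ are exactly the members of $A$ that cover it, so $c$, $a_r$ and $b_r$ are all at distance at least $2$ from $z$ in $D$. The configuration $z^t$ is a vertex of $H$, since some member of $A$ covers $z$. To reach it from any of the given pieces, each of the $t$ tokens must move at least twice. ∎

### Step 3: Subdivide

Obtain $G$ from $H$ by replacing every edge with a path of length $2\ell$, and attaching a pendant path of length $\ell$ to every vertex of $H$. Distances between vertices of $H$ are multiplied by exactly $2\ell$.

**YES instances.** Every vertex of $G$ is within distance $\ell$ of a vertex of $H$. By Lemma 5(a),
$$R_k(G)\le 2\ell\cdot t+\ell=(2t+1)\ell .$$

**NO instances.** Take any $k$ centers in $G$. Each lies on the subdivision of an edge of $H$ or on the pendant path at a vertex of $H$. Assign to it a piece containing that edge or vertex. Let $y$ be the vertex that Lemma 5(b) gives for these pieces, and let $u$ be the tip of the pendant path at $y$. A path from a center to $u$ must visit a vertex of that center's piece, then reach $y$, and then traverse the pendant path. Hence
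$$R_k(G)\ge 2\ell\cdot2t+\ell=(4t+1)\ell .$$

**Size.** There are at most $|A||B|=Nd^{O(1)}$ pieces, each of constant size. So $G$ has $n\le Nd^{O(1)}$ vertices and can be built in time $Nd^{O(1)}$. It is connected, because every piece is connected and contains $c^t$. Every edge of $G$ has an endpoint that was added in this step. Such vertices have degree at most $2$, so $G$ has at most $2n$ edges.

This proves Theorem 1. ∎

## 3. Proof of Corollary 2

Put $q=\lceil k/t\rceil-1$. Then $q\ge1$ and $k\ge tq+1$.

Suppose first that $q\ge2$. Given a CNF formula with $\nu$ variables and $d$ clauses, let $U$ be its set of clauses. Split the variables into $q$ blocks of size at most $\lceil\nu/q\rceil$. For each assignment to block $i$, put the set of clauses it satisfies into $A_i$. This $q$-OV instance has $N=2^{\lceil\nu/q\rceil}$, and it is YES exactly when the formula is satisfiable.

By Theorem 1, an $O(n^{q-\delta})$-time algorithm for Gap$(k,t,\ell)$, with $0<\delta\le1$, would decide satisfiability in time
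$$2^{(1-\delta/q)\nu}(\nu+d)^{O(1)}.$$
For every fixed clause width, $d$ is polynomial in $\nu$. So this contradicts SETH.

For $q=1$, the claim says only that sublinear time is impossible. This holds unconditionally for all $k,t,\ell$, because the input has to be read. In detail, take a tree consisting of a root with many legs of length $2$, which is a YES instance. Divide its legs into $\Omega(n)$ groups of $2k(4t+1)\ell$ legs each. In any one group, detach the leaves and reattach them as a single path hanging from one of their former neighbors. This gives a NO instance, since a ball of radius less than $(4t+1)\ell$ contains fewer than $2(4t+1)\ell$ vertices of that path. Only the adjacency lists within the group have changed, so any algorithm must inspect $\Omega(n)$ groups. ∎

This completes the proof of Theorem A. Our graphs have $m=\Theta(n)$ edges, so the bounds also hold with $m$ in place of $n$, as in the restatement [JKVW25, Theorem 3.1].

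## 4. A logarithmic loss: proof of Theorem 3

In Lemma 5(a), each $s\in S$ needs $t$ centers. Allowing two members of $A$ in a piece reduces this number to $L$.

**Construction.** Perform Step 1 with $2k$ in place of $k$. Add to $D$ all edges between members of $A$. Whenever $a$ and $a'$ both cover $b$, with $a=a'$ allowed, let the piece $H_{aa'b}$ consist of all configurations on $\{c,a,a',b\}$ and all moves between them. Let $H$ be the union of these $N^2d^{O(1)}$ pieces. We check that Lemma 5 still holds when $k\ge Lq$.

**NO instances.** Any $k$ pieces involve at most $2k$ members of $A$, so some $z\in B$ is covered by none of them. The neighbors of $z$ in $D$ have not changed. As before, every token must move at least twice to get from one of these pieces to $z^t$.

**YES instances.** Let $P=\{2^e-2:1\le e\le L\}$, the set of all numbers $0,2,6,14,\dots$ that are at most $t$. As centers, use all vertices of $H$ of the form $c^ps^{t-p}$ with $p\in P$ and $s\in S$. There are at most $Lq\le k$ of them.

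Consider a vertex $c^ha^i(a')^{i'}b^j$ of $H_{aa'b}$. We may assume $i'\le i$, and we take $i'=0$ if $a=a'$. Choose $s\in S$ covering $b$.

Let $p$ be the largest member of $P$ with $p\le t-j$. The next number in the sequence $0,2,6,14,\dots$ is $2p+2$, so $2i'\le t-j<2p+2$. Therefore
$$i'\le p\le t-j .$$
We can thus mark exactly $p$ tokens, including the $i'$ tokens on $a'$ and none of the tokens on $b$. Now proceed in two stages.

1. Inside $H_{aa'b}$, slide each marked token to $c$, unless it is already there. All tokens now lie on $\{c,a,b\}$, so the configuration belongs to $H_{asb}$.
2. Inside $H_{asb}$, slide each unmarked token to $s$, unless it is already there. This is possible because each of $c,a,b$ is equal or adjacent to $s$.

Each token moves at most once, and we arrive at the center $c^ps^{t-p}$. So $R_k(H)\le t$.

**Conclusion.** Step 3 applies unchanged, except that the size and construction time are now $N^2d^{O(1)}$. This gives the reduction.

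For the time bound, put $q=\lfloor k/L\rfloor$. If $q\ge3$, an $O(n^{q/2-\delta})$-time algorithm with $0<\delta\le1/2$ would solve $q$-OV in time $N^{q-2\delta}d^{O(1)}$. This contradicts SETH as in Section 3. If $q\le2$, the linear lower bound of Section 3 suffices. Finally, $q/2\ge k/(2L)-1$, so together with Corollary 2 we may take $f(t)=\min\{t,2L\}$. ∎

## References

- **[Fei98]** U. Feige. A threshold of ln n for approximating set cover. *J. ACM* 45(4), 1998.
- **[GR26]** V. Guruswami and X. Ren. Almost optimal FPT inapproximability for k-SetCover. arXiv:2609.19685, 2026.
- **[HS16]** R. H. Hammack and G. D. Smith. Cycle bases of reduced powers of graphs. arXiv:1601.02896, 2016.
- **[JKVW25]** C. Jin, Y. Kirkpatrick, V. Vassilevska Williams and N. Wein. Beyond 2-approximation for k-Center in graphs. SODA 2025; arXiv:2503.09468.
- **[KLM19]** Karthik C. S., B. Laekhanukit and P. Manurangsi. On the parameterized complexity of approximating dominating set. *J. ACM* 66(5), 2019.
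- **[KN21]** Karthik C. S. and I. Livni-Navon. On hardness of approximation of parameterized set cover and label cover: threshold graphs from error correcting codes. SOSA 2021.
- **[Lin19]** B. Lin. A simple gap-producing reduction for the parameterized set cover problem. ICALP 2019; arXiv:1902.03702.
- **[LZ26]** B. Lin and X. Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.
- **[PW10]** M. Pătraşcu and R. Williams. On the possibility of faster SAT algorithms. SODA 2010.
- **[Wil05]** R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.* 348(2–3), 2005.
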